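\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{AppLemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\def\al{\alpha}\def\la{\lambda}\def\si{\sigma}\def\ga{\gamma}\def\ze{\zeta}
\def\La{\Lambda}\def\Om{\Omega}\def\De{\Delta}\def\ep{\epsilon}
\def\A{\mathcal A}\def\St{\mathcal S}\def\Or{\mathcal O}\def\Z{\mathbb Z}
\def\e{\mathbf e}
\def\sgn{\operatorname{sgn}}\def\vol{\operatorname{vol}}

\begin{document}

\title[Random walks with free end point in alcoves]
{Random walks with free end point in alcoves of arbitrary affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count random walks with given starting point and free end point in the
alcove of an irreducible affine Weyl group. All coefficients in the spectral
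expansion of their number are evaluated by one formula, valid in every type.
We also prove an asymptotic formula which is uniform in the size of the alcove
and in the starting point. Krattenthaler had found the leading term for a
fixed alcove of classical type. Our results reduce his sums for type
$\tilde D_n$ to at most three products, and they supply the constants for the
five exceptional types.
\end{abstract}
\maketitle

\section{Introduction}

Walks confined to an alcove of an affine Weyl group model non-colliding
particles on a circle or in an interval, and they count summands of fusion
products. The reflection principle of Gessel and Zeilberger \cite{GZ} expresses
their number as an alternating sum. For the classical types, Grabiner
\cite{Gr} converted this sum into determinants and asked for its asymptotic
behaviour.

Krattenthaler \cite{Kr} answered this question for a fixed alcove of type
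$\tilde A$, $\tilde B$, $\tilde C$ or $\tilde D$, one case having been treated
in \cite{KGV}. Most of his work goes into the multiplicative constant for walks
with a {\it free} end point. He obtains it type by type, from identities for
classical group characters. In type $\tilde D_n$ his result still contains up
to four alternating sums of $n$ terms. Later, Defosseux \cite{De} derived the
asymptotics for a {\it fixed\/} end point in all types, using fusion
coefficients. For a free end point, the Perron--Frobenius theorem gives the
constant only as a sum over the lattice points of the alcove; see \cite{LTV}
for the setting of monoidal categories. The sums attached to the other
eigenvalues were studied by Coquereaux and Zuber \cite{CZ}, who proved case by
case that they vanish for complex and for quaternionic weights.

In this paper we solve the free end point problem for all types and for the
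whole range of alcove sizes. Let $m$ be the size of the alcove and $k$ the
number of steps.

\begin{enumerate}
\item We evaluate the coefficient of {\it every} eigenvalue, for every type and
every $m$. Up to an explicit factor, it is the squared modulus of a sum of
products of sines, and the number of these products does not depend on $m$
(Theorem~\ref{thm:exact}).
\item We prove an asymptotic formula for $k\to\infty$ with {\it no} condition
linking $k$, $m$ and the starting point (Theorem~\ref{thm:asy}). Its relative
error is $O(1/k)$, which cannot be improved in general. For asymmetric steps in
type $\tilde A$ we obtain $O(1/\sqrt k)$.
\item We write out the leading constant for type $\tilde D_n$ and for all
exceptional types (Theorems~\ref{thm:odd}--\ref{thm:exc}). It is a single
product of sines for simply-laced types and odd $m$. We show that no such
product exists for $\tilde E_8$ and even $m$.
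\end{enumerate}

The error bounds depend on the root system and on the steps. We do not claim
uniformity in the rank.

Section~\ref{sec:2} contains the definitions and the known exact formulae. The
two general theorems are proved in Sections~\ref{sec:3} and \ref{sec:4}, and
they are specialized in Sections~\ref{sec:5}--\ref{sec:7}. Two appendices
contain auxiliary lemmas.

We close the introduction with the sources of our method. In conformal field
theory it is known that a row sum of the modular $S$-matrix, weighted by
Frobenius--Schur indicators, is the square of a crosscap coefficient
\cite{PSS,Ba}; see \cite{HSS} for WZW models, and \cite{Je} for Gauss sum
expressions of such coefficients. When $-1$ belongs to the Weyl group,
Theorem~\ref{thm:exact} is an explicit form of that identity. Our proof does
not use it, and covers the other types as well. It rests on the twisted
indicator of \cite{KM} and on a character formula of Jantzen \cite{Ja}.
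Theorem~\ref{thm:asy} compares the walks with Brownian motion, whose exit time
from alcoves was studied in \cite{DM,KS}. For walks in a fixed cone, which
corresponds to $m=\infty$, see \cite{DW}.

\section{Definitions and known exact results}\label{sec:2}

Let $\Phi$ be a reduced irreducible root system of rank $n$ in a Euclidean
space $V$, with $N$ positive roots, simple roots $\al_i$ and Weyl group $W$.
The highest root $\theta$ is normalized by $|\theta|^2=2$, and
$\al^\vee=2\al/|\al|^2$. The coroot, root and weight lattices satisfy
$Q^\vee\subseteq Q\subseteq P=(Q^\vee)^*$, where a star denotes the dual
lattice, and $Q^\vee$ is even. Let $\rho$ and $\rho^\vee$ be the half-sums of
the positive roots and coroots.

Put $\A=\{x:0<(\al,x)<1\text{ for all }\al>0\}$. For a positive integer $m$,
the closure of the {\it alcove} $m\A$ is a fundamental domain for
$W_m=W\ltimes mQ^\vee$. The {\it mirrors} of $W_m$ are the hyperplanes
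$(\al,x)\in m\Z$. We write $P_m=P\cap m\A$, $\e(t)=e^{2\pi it}$, and
$$a_\la(x)=\sum_{w\in W}\sgn(w)\,\e((w\la,x)),\qquad
\chi_\la=\frac{a_\la}{a_\rho},\qquad
\delta(x)=\prod_{\al>0}2\sin\pi(\al,x).$$
For strictly dominant $\la$, the function $\chi_\la$ is the irreducible
character of highest weight $\la-\rho$. We have $a_\rho=i^N\delta$ and
$a_\la(\mu/m)=a_\mu(\la/m)$. We abbreviate $\De(\la)=\delta(\la/m)$.

Let $R$ be $\Phi$ or $\Phi^\vee$, with weight lattice $L$ and root lattice
$L_0$. Let $g$ be the dual Coxeter number if $R=\Phi$, and the Coxeter number
if $R=\Phi^\vee$. The walks live on $L\cap m\A$. This set has at most one point
if $m\le g$, so {\it we always assume $m>g$}. There are two kinds of step sets
$\St$.

\begin{enumerate}
\item[(I)] {\it Reflectable steps.} Here $\St\subset L$ is a finite
$W$-invariant multiset, containing a non-zero vector, with
$(s,a^\vee)\in\{0,\pm1\}$ for all $s\in\St$ and $a\in R$. We count the lattice
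walks with these steps which stay in $m\A$.
\item[(II)] {\it Fusion steps.} Here $R=\Phi$, and $\St$ is the multiset of
weights of the irreducible module of highest weight $\nu\ne0$, where
$\nu+\rho\in P_m$. As in \cite{De}, we count walks in the graph on $P_m$ whose
edge multiplicities are the fusion coefficients with this module at level
$m-g$.
\end{enumerate}

Class (I) is empty in types $\tilde G_2$, $\tilde F_4$ and $\tilde E_8$. It
contains all the free end point problems of \cite{Kr}, which concern the
{\it standard\/} steps $e_j$ or $\pm e_j$ and the {\it diagonal\/} steps
$(\pm\frac12,\dots,\pm\frac12)$. Standard steps in type $\tilde B$ and (doubled)
diagonal steps in type $\tilde C$ have $R=\Phi^\vee$, and the others have
$R=\Phi$. In type $\tilde A$ one projects along $(1,\dots,1)$. This does not
change the number of walks with free end point, which is also the number of
walks on the circle.

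Let $M$ be the lattice generated by the differences of steps, and fix
$s_0\in\St$. Then $Q^\vee\subseteq L_0\subseteq M\subseteq L\subseteq P$, and
the cosets of $L_0$ in $L$ are stable under $W_m$. Let $Z_k(\eta,\la)$ be the
number of walks with $k$ steps from $\eta$ to $\la$. It vanishes unless
$\la\in\eta+ks_0+M$. Put
$$Z_k(\eta)=\sum_\la Z_k(\eta,\la),\qquad
\beta(\mu)=\sum_{s\in\St}\e\big((s,\mu)/m\big),\qquad \beta=\beta(\rho).$$

\begin{Theorem}[{\cite{GZ}, \cite[Ch.~13]{Ka}, \cite{De}}]\label{thm:known}
The matrix $[P:mQ^\vee]^{-1/2}\big(a_\la(\mu/m)\big)_{\la,\mu\in P_m}$ is
unitary. For $\eta\in L\cap m\A$ and $\la\in P_m$ we have
\begin{align}
Z_k(\eta,\la)&=\sum_{w\in W_m}\sgn(w)\,
\#\{(s_1,\dots,s_k)\in\St^k:\eta+s_1+\dots+s_k=w\la\}\label{eq:refl}\\
&=\frac1{[P:mQ^\vee]}\sum_{\mu\in P_m}
a_\eta(\mu/m)\,\overline{a_\la(\mu/m)}\,\beta(\mu)^k.\label{eq:spec}
\end{align}
\end{Theorem}

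\section{Exact results for random walks with free end point}\label{sec:3}

To sum \eqref{eq:spec} over $\la$ we need the $W_m$-invariant function
\begin{equation}\label{eq:Om}
\Om(\mu)=\frac{\overline{a_\rho(\mu/m)}}{[P:mQ^\vee]}
\sum_{\la\in P_m}a_\la(\mu/m),\qquad\mu\in P.
\end{equation}

Let $\si=-w_0$, where $w_0$ is the longest element of $W$. Let $E$ be the fixed
space of $\si$, let $d=\dim E$, and put
$$P^\si=P\cap E,\qquad\La=Q^\vee\cap E,\qquad
\La'=(1+\si)Q^\vee=2(P^\si)^*.$$
Duals of these lattices are taken in $E$. If $\si$ fixes $r$ simple coroots,
then the set $\Gamma$ of their $2^r$ subset sums represents $\La/\La'$.

The centralizer $W^\si$ of $\si$ acts on $E$ as the Weyl group of the root
system $\Psi$ with simple coroots $\frac12(1+\si)\al_i^\vee$. This system has
weight lattice $P^\si$, and the half-sum of its positive roots is $\rho$. For
$\Phi=A_{2p-1}$, $A_{2p}$, $D_{2p+1}$, $E_6$ it has type $B_p$, $C_p$,
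$C_{2p}$, $F_4$, respectively. In all other cases $\si=1$ and $\Psi=\Phi$.
Writing $\sgn_E$ for the determinant on $E$, we define
\begin{gather*}
D(y)=\sum_{w\in W^\si}\sgn_E(w)\,\e((w\rho,y))
=\prod_{b\in\Psi^+}2i\sin\pi(b,y),\\
\Pi(\mu)=\sum_{\ga\in\Gamma}(-1)^{(\mu,\ga)+m|\ga|^2/2}\,
D\Big(\frac{\mu+m\ga}{2m}\Big),\qquad\mu\in P^\si.
\end{gather*}

\begin{Theorem}\label{thm:exact}
The function $\Om$ vanishes on the $W_m$-orbits which do not meet $P^\si$, and
\begin{equation}\label{eq:main}
\Om(\mu)=\frac{|\Pi(\mu+m\rho^\vee)|^2}{m^d\,[P^\si:\La']}
\qquad\text{for }\mu\in P^\si.
\end{equation}
For steps of class {\rm(I)} or {\rm(II)}, all $k\ge0$ and all
$\eta\in L\cap m\A$, we have
\begin{equation}\label{eq:free}
Z_k(\eta)=\sum_{\mu\in P_m\cap P^\si}\Om(\mu)\,\chi_\eta(\mu/m)\,\beta(\mu)^k.
\end{equation}
\end{Theorem}

\begin{proof}
Formula \eqref{eq:free} follows from \eqref{eq:spec} and the first two
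assertions. By unitarity, the values of $\Om$ on $P_m$ form the unique solution
of
\begin{equation}\label{eq:sys}
\sum_{\mu\in P_m}\Om(\mu)\,\overline{\chi_\la(\mu/m)}=1
\qquad\text{for all }\la\in P_m.
\end{equation}
We show that the claimed values solve this system.

For $x\in P^\si$ put $F(x)=\e(|x|^2/4m)\,D(x/2m)$. In type $A_{2p}$, where
$\La=\La'$, omit the first factor. The lattice $\La'$ has even inner products
with $P^\si$. Outside type $A_{2p}$, its generators $(1+\si)\al_i^\vee$ have
squared lengths divisible by $4$. Hence $F$ is $m\La'$-periodic, and
\begin{equation}\label{eq:F}
|\Pi(\mu)|=\Big|\sum_{\ga\in\La/\La'}F(\mu+m\ga)\Big|.
\end{equation}
The last sum transforms by $\sgn_E$ under $W_m^\si=W^\si\ltimes m\La$, the
centralizer of $\si$ in $W_m$.

It follows that $\Pi$ vanishes on all mirrors. Indeed, suppose that
$(\al,\mu)=jm$. Then also $(\si\al,\mu)=jm$. The reflections in these two
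mirrors generate a group of type $A_1$, $A_1\times A_1$ or $A_2$. Its longest
element lies in $W_m^\si$, fixes $\mu$, and acts on $E$ as a reflection. On the
other hand, if $\mu\in P^\si$ lies on no mirror, then the unique element of
$W_m$ which moves $\mu$ into $m\A$ commutes with $\si$.

Now fix $\la\in P_m$. By \eqref{eq:F},
$$I:=\sum_{\mu\in P^\si/m\La}|\Pi(\mu)|^2\,\overline{\chi_\la(\mu/m)}
=\sum_{\ga\in\Gamma}\ \sum_{x\in P^\si/m\La'}
F(x+m\ga)\,\overline{F(x)}\;\overline{\chi_\la(x/m)}.$$
Expand the two factors $D$ as sums over $u,v\in W^\si$, and expand $\chi_\la$
as a sum over its weights $\omega$, counted with multiplicity. The general term
is
$$\sgn_E(uv)\,(-1)^{(u\rho,\ga)+m|\ga|^2/2}\,
\e\Big(\frac{(m\ga+z,x)}{2m}\Big),\qquad z=u\rho-v\rho-\omega-\si\omega.$$
Its sum over $x$ vanishes unless $m\ga+z\in m\La'$. In that case
$z/m\in Q^\vee$. For every long root $\al$ we have
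$$|(z,\al)|\le2(\rho,\theta)+2(\la-\rho,\theta)=2(\la,\theta)<2m.$$
So the dominant conjugate of $z/m$ has inner product at most $1$ with $\theta$,
and it lies in the closure of $\A$. The only point of $Q^\vee$ there is $0$.
Thus only the terms with $z=0$ and $\ga=0$ survive, and Lemma~\ref{lem:FS}
gives
$$I=[P^\si:m\La']\,|W^\si|\,(-1)^{2(\la-\rho,\rho^\vee)}.$$

Replacing $\mu$ by $\mu+m\rho^\vee$ multiplies $\chi_\la(\mu/m)$ by the same
sign. Therefore
$$\sum_{\mu\in P^\si/m\La}|\Pi(\mu+m\rho^\vee)|^2\,\overline{\chi_\la(\mu/m)}
=[P^\si:m\La']\,|W^\si|.$$
The summand is $W_m^\si$-invariant, since $w\rho^\vee-\rho^\vee\in\La$ for
$w\in W^\si$. It vanishes on the mirrors, since translation by $m\rho^\vee$
permutes them. The sum is therefore $|W^\si|$ times the sum over
$P_m\cap P^\si$. This is \eqref{eq:sys}, so the assertions hold on $P_m$. They
extend by invariance, because $\Om$ also vanishes on the mirrors.
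\end{proof}

\begin{Remark}
In terms of the Kac--Peterson matrix,
$\Om(\mu)=S_{0\mu}\sum_\la S_{\la\mu}$. Theorem~\ref{thm:exact} thus evaluates
all row sums of this matrix and shows that they are non-negative. Its first
assertion is \cite[Theorem~3]{CZ}.
\end{Remark}

\section{Asymptotics for random walks in alcoves of arbitrary type and size}
\label{sec:4}

The asymptotic formula involves a constant and a crossover function. The
constant is
\begin{equation}\label{eq:K}
K(\xi)=\sum_{\ze\in M^*/Q^\vee}\e(-(\xi,\ze))\,
\frac{\Om(\rho+m\ze)}{\De(\rho+m\ze)},\qquad\xi\in L.
\end{equation}
It is explicit by Theorem~\ref{thm:exact}, and the number of its terms does not
depend on $m$. The crossover function is
$$\Theta(x,t)=\sum_{\mu\text{ strictly dominant}}
\frac{\tau_\mu^2}{\chi_\mu(0)}\,\chi_\mu(x)\,e^{-t(|\mu|^2-|\rho|^2)}.$$
Here $\tau_\mu=0$ if the module with character $\chi_\mu$ is not self-dual.
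Otherwise the Chevalley involution is implemented on this module by an
involution, unique up to sign, and $\tau_\mu$ is its trace. (A product formula
for $|\tau_\mu|$ is given in \cite{KVX}.) Finally, let
$$\kappa=\frac{2\pi^2}{n|\St|}\sum_{s\in\St}|s|^2,$$
and put $\ep=1$ if $\sum_s(s,y)^3$ vanishes identically, and $\ep=\frac12$
otherwise. The second case requires a cubic invariant of $W$, so it occurs only
in type $\tilde A_n$, $n\ge2$.

\begin{Theorem}\label{thm:asy}
Fix $\Phi$ and $\St$. In class {\rm(I)} let $m>g$ be arbitrary, and in class
{\rm(II)} let $m$ be sufficiently large. Then, uniformly in $m$, in $k\ge1$ and
in $\eta\in L\cap m\A$,
\begin{equation}\label{eq:asy}
Z_k(\eta)=K(\eta+ks_0)\,\De(\eta)\,\beta^k\,
\Theta\Big(\frac\eta m,\frac{\kappa k}{m^2}\Big)\big(1+O(k^{-\ep})\big).
\end{equation}
Moreover, there is $c>0$ such that, uniformly for $k\ge m^2$ and
$\la\in m\A\cap(\eta+ks_0+M)$,
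\begin{align}
Z_k(\eta)&=K(\eta+ks_0)\,\De(\eta)\,\beta^k\big(1+O(e^{-ck/m^2})\big),
\label{eq:long}\\
Z_k(\eta,\la)&=\frac{\De(\eta)\De(\la)}{[M:mQ^\vee]}\,\beta^k
\big(1+O(e^{-ck/m^2})\big).\label{eq:fixed}
\end{align}
\end{Theorem}

For fixed $m$ and classical type, \eqref{eq:long} gives the free end point
asymptotics of \cite{Kr}. The function $\Theta(\cdot,t)$ is not constant, so it
cannot be dropped when $k/m^2$ stays bounded. The error $O(1/k)$ is attained
already in type $\tilde A_1$. There, for $\eta=\rho$, even $k$ and
$m\to\infty$, the left-hand side of \eqref{eq:asy} is $\binom k{k/2}$ and the
main term tends to $2^k\operatorname{erf}(1/\sqrt{2k})$. Their ratio is
$1-\frac1{12k}+O(k^{-2})$.

We first identify the dominant eigenvalues.

\begin{Lemma}\label{lem:top}
{\rm(a)} The vectors $w\rho$, $w\in W$, are pairwise incongruent modulo
$mL_0^*$.

{\rm(b)} The denominators in \eqref{eq:K} are non-zero, and
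$$K(\xi)=\frac1{[M:mQ^\vee]}\sum_{\la\in m\A\cap(\xi+M)}\De(\la).$$

{\rm(c)} In class {\rm(I)}, every point of $L\cap m\A$ admits a step, and
$\beta>0$. If $\mu\in P\setminus(W\rho+mM^*)$ and $\la\mapsto a_\la(\mu/m)$
does not vanish identically on $L$, then $|\beta(\mu)|<\beta$.
\end{Lemma}

\begin{proof}
(a) Let $\al_R$ be the positive multiple of $\al$ which lies in $R$. For
$\ze\in L_0^*$ the numbers $(\al_R,\ze)$ are integers, so
$$2(\rho,\ze)\le\sum_{\al>0}(\al,\ze)(\al_R,\ze)=g|\ze|^2.$$
Since $m>g$, the vector $\rho$ is the unique shortest vector of $\rho+mL_0^*$.

(b) For $\la\in L\cap m\A$ and $\ze\in M^*$ we have
$a_\la(\rho/m+\ze)=\e((\la,\ze))\,a_\la(\rho/m)\ne0$. So $\rho+m\ze$ lies on no
mirror. As $\xi+M$ is $W$-stable, for $\la\in P$ the sum
$\sum_\ze\e(-(\xi,\ze))\,a_\la(\rho/m+\ze)$ equals $[P:M]\,i^N\De(\la)$ if
$\la\in\xi+M$, and $0$ otherwise. Now sum over $P_m$ and use \eqref{eq:Om}.

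(c) Let $a_1,\dots,a_n$ be the simple roots of $R$, and let $a_0=-\theta$. The
alcove is the set where the functions $l_i(x)=(x,a_i^\vee)$, $i\ge1$, and
$l_0(x)=m+(x,a_0^\vee)$ are positive. They are integral on $L$, and a step
changes them by at most $1$. Let $\Or$ be a non-zero $W$-orbit of steps, let
$\la,\la'\in L\cap m\A$, and put $v=\la'-\la$.

We claim that some $s$ which maximizes $(s,v)$ on $\Or$ is allowed at $\la$.
The set $I=\{i:l_i(\la)=1\}$ is proper because $m>g$. So there is $y$ with
$(y,a_i)>0$ for $i\in I$. Also $(v,a_i)\ge0$ for $i\in I$. Among the
maximizers, choose $s$ with $(s,y)$ largest. If $(s,a_i^\vee)=-1$ for some
$i\in I$, then $s+a_i\in\Or$ contradicts this choice. This proves the claim.

Suppose now that $0\ne v\in L_0$. By the claim for $-\Or$, there is an allowed
step $-s'$ at $\la+s$ such that $s'$ minimizes $(\cdot,v-s)$ on $\Or$. Then
$|v-s+s'|\le|v|$, with equality only if $s$ is also a minimizer. Suppose that it
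is. The vectors $s$ and $v$ lie in a common closed chamber. Let $a^\vee$ be the
highest coroot of $R$ for that chamber. Then $(s,a^\vee)=1$ and $s-a\in\Or$, so
minimality gives $(v,a^\vee)\le1$. Thus $v$ lies in the closed fundamental
alcove of $W\ltimes L_0$, which forces $v=0$, a contradiction. Hence a forward
step followed by a backward step brings us strictly closer to $\la'$.

Let $T$ be the adjacency matrix of the steps $\Or$ on $L\cap m\A$, and let
$\beta_\Or$ be their contribution to $\beta(\cdot)$. The positive vector $\De$
satisfies $T\De=\beta_\Or(\rho)\De$, so $\beta_\Or(\rho)>0$. We have shown that
$TT^t$ is irreducible on each class modulo $L_0$. It multiplies the vector
$\la\mapsto a_\la(\mu/m)$ by $|\beta_\Or(\mu)|^2$. By the Perron--Frobenius
theorem, $|\beta_\Or(\mu)|\le\beta_\Or(\rho)$. In case of equality,
$a_\la(\mu/m)$ is a non-zero constant multiple of $a_\la(\rho/m)$ on a
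non-empty class, and hence on a whole coset of $L_0$. Linear independence of the
characters of $L_0$ then gives $\mu=w\rho+m\ze$ with $\ze\in L_0^*$. If
$|\beta(\mu)|=\beta$, then equality holds for each orbit, and the contributions
of all orbits have the same argument. So $\e((s,\ze))$ is constant on $\St$,
that is, $\ze\in M^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}]
Write $\xi=\eta+ks_0$, $K=K(\xi)$ and $t=\kappa k/m^2$. The letter $c$ denotes
positive constants which depend only on $\Phi$ and $\St$. For $\la\in\xi+M$,
the summand of \eqref{eq:spec} is invariant under $W\ltimes mM^*$. Hence
\begin{equation}\label{eq:spec2}
Z_k(\eta,\la)=\frac1{|W|\,[M:mQ^\vee]}\sum_{\mu\in P/mM^*}
a_\mu(\eta/m)\,\overline{a_\mu(\la/m)}\,\beta(\mu)^k.
\end{equation}
By Lemma~\ref{lem:top}(a) and (b), the terms with $\mu\in W\rho$ give the main
terms of \eqref{eq:long} and \eqref{eq:fixed}. In class (I), part (c) shows
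that $K>0$ and proves the theorem for each fixed $m$. We may therefore assume
that $m$ is large.

\smallskip
{\it Step 1: Brownian motion.} Let $u(x,t)$ be the probability that Brownian
motion with generator $\nabla^2/4\pi^2$, started at $x$, stays in $\A$ until
time $t$. By reflection, $u$ is obtained by applying the heat flow to
$\sgn\delta$. Thus
\begin{equation}\label{eq:u}
u(x,t)=\frac1{|W|}\sum_{\mu\in P}v_\mu\,a_\mu(x)\,e^{-t|\mu|^2},\qquad
v_\mu=\frac1{\vol(V/Q^\vee)}\int_\A\overline{a_\mu}.
\end{equation}
Let $\mathcal U$ be the compact simply connected group of type $\Phi$, and let
$\vartheta$ be its Chevalley involution. If $h\in\mathcal U$ is Haar
distributed, then the conjugacy class of $h\vartheta(h)^{-1}$ has density
proportional to $\delta$ on $\A$. This is the polar integration formula for the
symmetric space $\mathcal U/\mathcal U^\vartheta$, whose root multiplicities
are all $1$; see \cite[Ch.~I, \S5]{He}. By Schur orthogonality, the mean of
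$\chi_\mu(h\vartheta(h)^{-1})$ is $\tau_\mu^2/\chi_\mu(0)$. With
$K_\infty=\int_\A\delta/\vol(V/Q^\vee)$ we obtain
\begin{equation}\label{eq:uT}
u(x,t)=K_\infty\,\delta(x)\,e^{-t|\rho|^2}\,\Theta(x,t).
\end{equation}
Comparison with the initial function $\delta/\max\delta$ shows that
$\Theta\ge c$ on $\A$.

Put $v_{\mu,m}=[M:mQ^\vee]^{-1}\sum_\la\overline{a_\mu(\la/m)}$, where $\la$
runs through $m\A\cap(\xi+M)$. This is a Riemann sum for the Fourier
coefficient $v_\mu$ of $\sgn\delta$. Lemma~\ref{lem:Riem} gives
\begin{equation}\label{eq:v}
v_{\mu,m}=v_\mu+O(|\mu|^2/m^2),\qquad\text{in particular}\quad
K=K_\infty+O(m^{-2}).
\end{equation}
Finally, let $\phi(y)=\beta(my)/|\St|$. It has modulus $1$ only on $M^*$. Since
$W$ acts irreducibly,
\begin{equation}\label{eq:phi}
\log\phi(y)=-\kappa|y|^2+O(|y|^{2+2\ep})\qquad\text{near }0.
\end{equation}

\smallskip
{\it Step 2: the range $k\ge m^2$.} Choose shortest representatives $\mu$ in
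\eqref{eq:spec2}. If $a_\mu\ne0$ and $\mu\notin W\rho$, then $|\mu|>|\rho|$.
Also $|\phi(y)|\le e^{-c|y|^2}$ on the Voronoi cell of $M^*$. Using
\eqref{eq:phi} for bounded $\mu$ and this estimate for the others, we get
$|\beta(\mu)|/\beta\le e^{-c|\mu|^2/m^2}$ for all such $\mu$. Weyl's dimension
formula gives $a_\mu(\eta/m)=O(|\mu|^N\De(\eta))$, and likewise for $\la$. This
proves \eqref{eq:fixed}, and summation over $\la$ gives \eqref{eq:long}.

Next we compare
$$\frac{Z_k(\eta)}{\beta^k}=\frac1{|W|}\sum_{\mu\in P/mM^*}
v_{\mu,m}\,a_\mu(\eta/m)\Big(\frac{\beta(\mu)}\beta\Big)^k$$
term by term with $e^{t|\rho|^2}u(\eta/m,t)$. In both sums, the terms with
$|\mu|\ge cm$ contribute $O(\De(\eta)e^{-ck})$. For the remaining
$\mu\notin W\rho$ with $a_\mu\neq0$, formula \eqref{eq:phi} gives
$$\Big(\frac{\beta(\mu)}\beta\Big)^k-e^{-t(|\mu|^2-|\rho|^2)}
=O\big(m^{-2\ep}\,t|\mu|^4e^{-ct|\mu|^2}\big).$$
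Together with \eqref{eq:uT} and \eqref{eq:v}, this yields
$$\frac{Z_k(\eta)}{\De(\eta)\beta^k}-K
=K_\infty\big(\Theta(\eta/m,t)-1\big)+O(m^{-2\ep}e^{-ct}).$$
Since $\Theta-1=O(e^{-ct})$, we may replace $K_\infty$ by $K$. As
$m^{-2\ep}e^{-ct}=O(k^{-\ep})$ and $K\Theta\ge c$, we obtain \eqref{eq:asy}.

\smallskip
{\it Step 3: the range $k\le m^2$.} Here
$\beta^k=|\St|^ke^{-t|\rho|^2}(1+O(k^{-\ep}))$. By \eqref{eq:uT} and
\eqref{eq:v}, it suffices to prove
\begin{equation}\label{eq:short}
|\St|^{-k}Z_k(\eta)=u(\eta/m,t)\big(1+O(k^{-\ep})\big).
\end{equation}
Mollify the indicator function of the Voronoi cell of $M^*$. This gives a
smooth $W$-invariant function $\psi$, whose $M^*$-translates sum to $1$, and
whose compact support meets $M^*$ only in $0$. Define
$$p_k(z)=\int_V\psi(y/\sqrt k)\,\phi(y/\sqrt k)^k\,\e(-(y,z))\,dy,$$
and define $p_\infty$ in the same way from $e^{-\kappa|y|^2}$. By Fourier
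inversion, the proportion of step sequences with sum $z\in ks_0+M$ is
$\vol(V/M)k^{-n/2}p_k(z/\sqrt k)$.

For $|y|\le c\sqrt k$, formula \eqref{eq:phi} shows that
$\psi(y/\sqrt k)\phi(y/\sqrt k)^k=e^{-\kappa|y|^2+r_k(y)}$. Here
$|r_k(y)|\le\kappa|y|^2/2$, and $r_k$ and each of its derivatives are
$O(k^{-\ep}(1+|y|)^4)$. On the rest of the support, $|\phi|\le1-c$. Hence
$p_k-p_\infty=O(k^{-\ep})$ in every Schwartz seminorm.

Put $\ell=m/\sqrt k\ge1$ and
\begin{align*}
U_k(x)&=\vol(V/M)\,k^{-n/2}\sum_{\la\in\xi+M}\sgn\De(\la)\;
p_k(\la/\sqrt k-x),\\
U(x)&=\int_V\sgn\delta(z/\ell)\;p_\infty(z-x)\,dz.
\end{align*}
Both functions are alternating under $W\ltimes\ell Q^\vee$. By \eqref{eq:refl}
we have $U_k(\eta/\sqrt k)=|\St|^{-k}Z_k(\eta)$, while $U(x)=u(x/\ell,t)$ on
$\ell\A$. Replace $p_k$ by $p_\infty$, and apply Lemma~\ref{lem:Riem} with mesh
$k^{-1/2}$ to the derivatives of $p_\infty$. We find that all derivatives of
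$U_k-U$ of order at most $N$ are $O(k^{-\ep})$, uniformly on $V$. By
Lemma~\ref{lem:div}, $U_k-U=O(k^{-\ep}U)$ on $\ell\A$. This is
\eqref{eq:short}.
\end{proof}

\section{Asymptotics for random walks in simply-laced alcoves of odd size}
\label{sec:5}

From now on $R=\Phi$. We shall compute $\hat K(\xi)=\De(\rho)K(\xi)$, so that
\eqref{eq:long} reads
$$Z_k(\eta)\sim\hat K(\eta+ks_0)\,\beta^k
\prod_{\al>0}\frac{\sin(\pi(\eta,\al)/m)}{\sin(\pi(\rho,\al)/m)}.$$
Suppose that the orbit of $\rho+m\ze$ meets $E$. Then it contains
$\si(\rho+m\ze)$, which is congruent to $\rho-m\ze$ modulo $mQ^\vee$. By
Lemma~\ref{lem:top}(a) this implies $2\ze\in Q^\vee$. Hence
\begin{equation}\label{eq:Khat}
\hat K(\xi)=\sum_{\ze\in M^*/Q^\vee,\ 2\ze=0}
\e((\xi-\rho,\ze))\,\Om(\rho+m\ze).
\end{equation}
Expanding $D$ in the definition of $\Pi$, we get
\begin{equation}\label{eq:G}
\Pi(\mu)=\sum_{w\in W^\si}\sgn_E(w)\,G(\mu+w\rho)\,
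\e\Big(\frac{(w\rho,\mu)}{2m}\Big),
\end{equation}
where $G(v)=\sum_{\ga\in\Gamma}(-1)^{(v,\ga)+m|\ga|^2/2}$. If $m$ is even, this
becomes
\begin{equation}\label{eq:even}
\Pi(\mu)=2^r\sum_{w\rho\,\equiv\,\mu\ (\mathrm{mod}\ 2\La^*)}\sgn_E(w)\,
\e\Big(\frac{(w\rho,\mu)}{2m}\Big).
\end{equation}
If $m$ is odd and $\Phi\ne A_{2p}$, the substitution $\ga\mapsto\ga+z$ gives
\begin{equation}\label{eq:shift}
G(v+z)=(-1)^{(v,z)+|z|^2/2}\,G(v),\qquad z\in\La.
\end{equation}

\begin{Theorem}\label{thm:odd}
Let $\Phi$ be of type $A$, $D$ or $E$, let $m$ be odd, and let $\mu\in P^\si$.
If $\mu\in\rho+Q$, then
$$\Om(\mu)=\frac1{m^d}\prod_{b\in\Psi^+}4\sin^2\frac{\pi(m+1)(\mu,b)}{2m},$$
and otherwise $\Om(\mu)=0$. Moreover, $\hat K(\xi)=\Om(\rho)$ for all $\xi$.
\end{Theorem}

\begin{proof}
In type $A_{2p}$ we have $P^\si=\La=\La'$, and all $(\mu,b)$ are even. The
formula is then just \eqref{eq:main}. In the other types, apply
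\eqref{eq:shift} with $z=w\rho-\rho$, for which $|z|^2/2=-(\rho,z)$. Then
\eqref{eq:G} gives $|\Pi(\mu)|=|G(\mu+\rho)\,D((m+1)\mu/2m)|$. Since
$\rho^\vee=\rho$ and $m+1$ is even,
$$|\Pi(\mu+m\rho^\vee)|=|G(\mu)\,D((m+1)\mu/2m)|.$$
We have $2\La^*=(1+\si)P\subseteq\La$. Expanding the square therefore gives
$$G(\mu)^2=2^r\sum_{z\in2\La^*/\La'}(-1)^{(\mu,z)+|z|^2/2}.$$
The summand is a character of $2\La^*/\La'$, a group whose dual is $P^\si/\La$.
So $G(\mu)^2$ equals $[P^\si:\La']$ on one class modulo $\La$ and vanishes on
the others. This class contains $\rho$, because $\Om(\rho)>0$. Finally, a
non-zero term of \eqref{eq:Khat} has $2\ze\in Q$ and $m\ze\in Q$, hence
$\ze=0$.
\end{proof}

For $D_{2p}$, $E_7$ and $E_8$, the result can be written in terms of the
heights of the roots as
$$K=\frac1{m^n}\prod_{\operatorname{ht}\al\text{ even}}
\tan\frac{\pi\operatorname{ht}\al}{2m}
\prod_{\operatorname{ht}\al\text{ odd}}\cot\frac{\pi\operatorname{ht}\al}{2m},
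\qquad\al>0.$$

\section{Asymptotics for random walks in type $\tilde D$}\label{sec:6}

Here the alcove is given by $x_1>\dots>x_{n-1}>|x_n|$ and $x_1+x_2<m$, so our
$m$ is the $2m$ of \cite{Kr}. Theorem~\ref{thm:odd} settles odd $m$. Let
$p=\lfloor n/2\rfloor$ and $J_1=\{1,3,\dots,2p-1\}$. Let
$J_0=\{0,2,\dots,2p-2\}$ if $n$ is even, and $J_0=\{2,4,\dots,2p\}$ if $n$ is
odd. With $[j]=2\sin(\pi j/m)$, put
$$C_l=\prod_{j\in J_l}2\cos\frac{\pi j}m,\qquad
B=\frac{4^{p-1}}{m^{2p}}\,B'\prod_{l=0}^1\
\prod_{\substack{i,j\in J_l\\i<j}}[j-i]^2\,[j+i]^2,$$
where $B'=1$ if $n$ is even, and $B'=\prod_{j=1}^{2p}[j]^2$ if $n$ is odd.

\begin{Theorem}\label{thm:D}
Let $\Phi=D_n$, let $m$ be even, and let the steps be the standard steps
$\pm e_j$ or the diagonal steps. If the entries of $\xi$ are half-integers,
then $\hat K(\xi)=4BC_0C_1$. If they are integers, then
$$\hat K(\xi)=2B\Big(C_0^2+C_1^2+(-1)^{\xi_1+\dots+\xi_n+\binom n2}S^2\Big),$$
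where $S=\prod_{j\in J_1}[j]$ for standard steps and even $n$, and $S=0$
otherwise.
\end{Theorem}

\begin{proof}
In the following determinants, $1\le l\le2p$ and $j\in J_0\cup J_1$. For even
$n$ we have $r=n$, $[P^\si:\La']=2^{n+2}$ and
$D(y)=\pm\frac12\det(2\cos2\pi jy_l)$. For odd $n$ we have $E=\{x_n=0\}$,
$r=2p-1$, $[P^\si:\La']=4^p$ and $D(y)=\pm\det(2\sin2\pi jy_l)$. In both cases,
$2\La^*$ consists of the vectors in $\Z^{2p}$ whose entries all have the same
parity.

Let $\mu\in\Z^{2p}$ have $p$ odd and $p$ even entries. Then \eqref{eq:even}
retains two terms of the Laplace expansion along the columns $J_1$. They use
the rows with $\mu_l$ odd and the rows with $\mu_l$ even, respectively, and
their relative sign is $(-1)^p$. Put $t_l=\pi\mu_l/m$. Each minor is the
Vandermonde determinant in the numbers $2\cos2t_l$, times a factor. For the
columns $J_1$ and $J_0$, these factors are $\prod2\cos t_l$ and $2$ if $n$ is
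even, and $\prod2\sin t_l$ and $\prod2\sin2t_l$ if $n$ is odd.

Since $\rho^\vee\equiv pe_1$ modulo $\La$, the shift in \eqref{eq:main}
multiplies $\cos t_1$ by $(-1)^p$. This cancels the relative sign. We obtain
$$\Om(\rho)=B(C_0+C_1)^2,\qquad\Om(\rho+me_1)=B(C_0-C_1)^2.$$
For diagonal steps $M=\Z^n$, and for standard steps $M=Q$. So \eqref{eq:Khat}
has further terms only for standard steps and even $n$, namely
$\ze=(\frac12,\dots,\frac12,\pm\frac12)$. For these, the cosines in $C_l$ turn
into sines, and the product over $J_0$ vanishes. Thus $\Om(\rho+m\ze)=BS^2$.
The two terms cancel if $\xi$ is half-integral. Otherwise both have the stated
sign.
\end{proof}

\section{Asymptotics for random walks in the exceptional types}\label{sec:7}

Let $J=\{0,1,2,3,4,5,6,8\}$. We keep the notation $[j]=2\sin(\pi j/m)$, and we
put
$$H(z)=2(\cos2z+\cos4z+\cos6z+\cos10z)\prod_{j=1}^{10}(2\sin jz)^{h_j},$$
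where $(h_1,\dots,h_{10})=(2,3,2,3,1,2,1,1,0,1)$. The next theorem lists the
exceptional cases which are not covered by Theorem~\ref{thm:odd}.

\begin{Theorem}\label{thm:exc}
For even $m$, the constant $\hat K(\xi)$ equals
\begin{align*}
E_6:&\quad\frac4{m^4}\,H\Big(\frac\pi m\Big)^2,\\
E_7:&\quad\frac{2^8}{m^7}\prod_{\substack{i,j\in J\\i<j}}[2j-2i]^2
\bigg(\Big(\sum_{j\in J}\cos\frac{(8j-29)\pi}{2m}\Big)^2\pm
\Big(\sum_{j\in J}\sin\frac{(8j-29)\pi}{2m}\Big)^2\bigg),\\
E_8:&\quad\frac{2^{10}}{m^8}\prod_{\substack{i,j\in J\\i<j}}
[2j-2i]^2\,[2j+2i]^2\ \Big(\sum_{j\in J}\cos\frac{4\pi j}m\Big)^2,\\
F_4:&\quad\frac4{m^4}\big([1]\,[2]^2\,[3]\,[4]^3\,[5]\,[6]\,[8]\big)^2,\\
G_2:&\quad\frac{64}{3m^2}\sin^2\frac{2\pi}m\,\sin^2\frac{8\pi}{3m}.
\end{align*}
For $E_7$ the sign is $+$ if $\xi\in\rho+Q$, and $-$ otherwise. For odd $m$, the
constant equals
$$F_4:\ \frac1{m^4}\,H\Big(\frac{\pi(m+1)}{2m}\Big)^2,\qquad
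G_2:\ \frac1{3m^2}\prod_{j\in\{1,3,4,5,6,9\}}4\sin^2\frac{\pi j(3m+1)}{6m}.$$
\end{Theorem}

\begin{proof}
Except for $E_7$, we have $\hat K=\Om(\rho)$ by \eqref{eq:Khat}, and the shift
in \eqref{eq:main} can be omitted because $\rho^\vee\in\La$. To find convenient
coordinates for $\rho$, we use that a regular weight of length $|\rho|$ is
conjugate to $\rho$.

{\it Type $E_8$.} In the usual coordinates let $x=(8,6,5,4,3,2,1,0)$. The
weight $2x$ has squared length $620=|\rho|^2$. Its inner products with the
roots $\pm e_i\pm e_j$ are even and non-zero, and those with the other roots
are odd. So we may take $\rho=2x$. The condition $w\rho\equiv\rho$ modulo $2P$
says that $w$ preserves the subsystem $D_8$, that is, $w\in W(D_8)$. Since
$x=\rho_{D_8}+e_1$, the sum in \eqref{eq:even} is the Weyl denominator of $D_8$
times the character of its vector representation, both taken at $\rho/m$. Here
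$r=8$ and $[P:\La']=2^8$.

{\it Type $E_7$.} Realize $E_7$ in the hyperplane of $\mathbb R^8$ with
coordinate sum $0$, and subtract $\frac{29}8$ from each entry of $x$. The same
parity argument applies, and $|2x|^2=\frac{399}2=|\rho|^2$. So again $\rho=2x$.
The sum in \eqref{eq:even} runs over $S_8\times\{\pm1\}$, where $\sgn(-1)=-1$.
For $\mu=\rho$, Weyl's formula for $A_7$ shows that $S_8$ contributes
$$X=\prod_{i<j}[2j-2i]\ \sum_{j\in J}\e\Big(\frac{8j-29}{4m}\Big).$$
Hence $\Pi(\rho)=2^7(X-\bar X)$. For $\mu=\rho+m\rho$, the two halves of the
sum acquire the factors $\e(\pm|\rho|^2/2)=\mp i$. Hence
$|\Pi(\rho+m\rho)|=2^7|X+\bar X|$. Now use \eqref{eq:Khat}, noting that
$[P:\La']=2^8$ and that $\rho$ represents the non-zero class $\ze$.

{\it Types $F_4$ and $E_6$.} Use the usual coordinates for $\Psi=F_4$. The
inner product is the standard one for $\Phi=F_4$, and twice the standard one
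for $\Phi=E_6$. We may take $\rho=(5,3,2,1)$. Let $Y$ be the lattice of integer
vectors with even sum. We have $w\rho\equiv\rho$ modulo $Y$ if and only if $w$
is a signed permutation. Since $\rho=\rho_{C_4}+e_1$, Weyl's formula for $C_4$
gives
\begin{equation}\label{eq:H}
\sum_{w\text{ signed permutation}}\sgn_E(w)\,e^{2iz\,w\rho\cdot\rho}=H(z),
\end{equation}
where the dot is the standard product. For $E_6$ we have $2\La^*=\La'=Y$, $r=2$
and $[P^\si:\La']=4$. So $\Pi(\rho)=4H(\pi/m)$.

For $F_4$ we have $\La=Y$, $r=4$ and $[P:\La']=64$. If $m$ is even, the sum in
\eqref{eq:even} runs over the signed permutations which keep $\pm2$ in third
place. Since $(5,3,1)=2\rho_{B_3}$, the denominator formula for $B_3\times A_1$
gives the stated product. Let $m$ be odd. The substitutions
$\ga\mapsto\ga+2y$, $y\in P$, show that $G$ vanishes outside $Y$. On $Y$ we have
$G(v)=-8(-1)^{|v|^2/2}$ by \eqref{eq:shift}, because $G(0)=4-12$. So
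$G(\rho+w\rho)$ is $8(-1)^{(w\rho,\rho)}$ for signed permutations and $0$
otherwise. Now apply \eqref{eq:H} with $z=\pi(m+1)/2m$.

{\it Type $G_2$.} Here $r=2$, $[P:\La']=12$, and the numbers $3(\rho,\al)$ are
$1,3,4,5,6,9$. We have $\rho=2a+b$ with orthogonal roots $a$ and $b$, where
$(\rho,a)=\frac43$ and $(\rho,b)=2$. Their reflections generate the stabilizer
of $\rho$ modulo $2P$, and this gives the result for even $m$. For odd $m$, we
have $3P\subset\La$, so \eqref{eq:shift} gives
$G(v)=G(3v)=-2(-1)^{9|v|^2/2}$. Hence $|\Pi(\rho)|=2|D((3m+1)\rho/2m)|$.
\end{proof}

\begin{Remark}
The short sums cannot be removed in general. Suppose that, for $E_8$ and
infinitely many even $m$, the constant equals a fixed finite product
$c\,m^a\prod_l\sin^{n_l}\pi(b_l+c_l/m)$, with integers $a,n_l$ and rational
$b_l,c_l$. Both sides are meromorphic in $1/m$, so they agree identically. All
zeros of $f(q)=q^8\sum_{j\in J}(q^j+q^{-j})$ are then roots of unity, and $f$ is
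a product of cyclotomic polynomials. Since $f(1)=16$, four of the factors have
as order a power of $2$. Since $f(-1)f(i)\ne0$ and $\deg f=16$, this forces
$f=(q^4+1)^4$, which is false.
\end{Remark}

\appendix

\section{A twisted Frobenius--Schur identity}

We lift $\si$ to the diagram automorphism of the simple Lie algebra
$\mathfrak g$ of type $\Phi$. Jantzen's formula (\cite[Satz~9]{Ja}; see also
\cite{KLP}) is the following statement. Let $\nu\in P^\si$ be dominant, and let
$\si$ act on the irreducible module of highest weight $\nu$, fixing the highest
weight vector. Then its traces on the weight spaces with weights in $P^\si$ are
the weight multiplicities of the irreducible character of $\Psi$ with highest
weight $\nu$.

\begin{AppLemma}\label{lem:FS}
Let $X$ be the irreducible $\mathfrak g$-module of arbitrary highest weight
$\nu$. Then
$$\frac1{|W^\si|}\sum\sgn_E(uv)=(-1)^{2(\nu,\rho^\vee)},$$
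where the sum runs over all $u,v\in W^\si$ and all weights $\omega$ of $X$,
counted with multiplicity, such that $\omega+\si\omega=u\rho-v\rho$.
\end{AppLemma}

\begin{proof}
Let $y\in\mathfrak g$ act on $X\otimes X$ by $y\otimes1+1\otimes\si(y)$. The
flip of the two factors implements $\si$ on this module. The generating
function of its traces on the weight spaces with weights in $P^\si$ is
$\sum_\omega e^{\omega+\si\omega}$. By Weyl's orthogonality relations for
$\Psi$, the left-hand side of the lemma is the coefficient of the trivial
character in this function.

The flip interchanges in pairs the isotypic components whose highest weights
are not $\si$-fixed, so these contribute nothing. By Jantzen's formula for the
other components, the coefficient is the trace of the flip on the invariants.
The twist of $X$ by $\si$ is the dual of $X$. So the invariants are spanned by
one non-degenerate tensor.

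This tensor is invariant under the usual action of the principal
$\mathfrak{sl}_2$, which $\si$ fixes pointwise. The top
$\mathfrak{sl}_2$-component of $X$ has highest weight $2(\nu,\rho^\vee)$ and
multiplicity one. The tensor therefore has a non-zero part in the tensor square
of this component. There the flip acts on invariants by
$(-1)^{2(\nu,\rho^\vee)}$.
\end{proof}

\section{Two estimates for alternating functions}

Let $\ell\ge1$ be real, let $W_\ell=W\ltimes\ell Q^\vee$, and put
$\varsigma(z)=\sgn\delta(z/\ell)$. The constants below depend only on $\Phi$ and
$\St$.

\begin{AppLemma}\label{lem:Riem}
Let $0<h\le1$, and let $X$ be a $W_\ell$-stable translate of $hM$. Suppose that
$f$ and its derivatives of orders $1$ and $2$ are bounded by
$(1+|z-z_0|)^{-n-1}$, for some $z_0$. Then
$$\vol(V/hM)\sum_{z\in X}\varsigma(z)f(z)-\int_V\varsigma f=O(h^2).$$
The same holds on the torus $V/Q^\vee$, for $\ell=1$ and periodic $f$ with
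first and second derivatives bounded by $1$.
\end{AppLemma}

\begin{proof}
Let $\varsigma_h$ be the function which equals $\varsigma(z)$ on the Voronoi
cell of $z\in X$. The cells are centrally symmetric, so replacing the sum by
$\int\varsigma_hf$ costs $O(h^2)$. The difference $\varsigma_h-\varsigma$ is
bounded and alternating, and it is supported within distance $O(h)$ of the
mirrors. This set has measure $O(h)$ in each unit ball.

Let $z'$ be the reflection of $z$ in the nearest mirror. The map $z\mapsto z'$
is almost everywhere a measure-preserving involution. Hence
$$\int(\varsigma_h-\varsigma)f
=\frac12\int(\varsigma_h-\varsigma)(z)\,\big(f(z)-f(z')\big)\,dz.$$
Since $|z-z'|=O(h)$ on the support, this is $O(h^2)$.
\end{proof}

\begin{AppLemma}\label{lem:div}
Let $f$ be smooth and alternating under $W_\ell$, with all derivatives of
orders $0,\dots,N$ bounded by $1$. Then $f(x)=O\big(u(x/\ell,\kappa/\ell^2)\big)$
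on $\ell\A$, where $u$ is the function \eqref{eq:u}.
\end{AppLemma}

\begin{proof}
Write $\theta=\sum_{i\ge1}n_i\al_i$, and put $n_0=1$ and $q=n_0+\dots+n_n$. The
coordinates $x_i=(\al_i,x)$ and $x_0=\ell-(\theta,x)$ satisfy
$\sum n_ix_i=\ell$. So $I=\{i:x_i<1/q\}$ is a proper subset of $\{0,\dots,n\}$.
The corresponding reflections generate a finite group. Let $\pi_I(x)$ be the
product of the distances from $x$ to its mirrors.

The divided difference operator of the longest element of this group sends $f$
to a non-zero constant multiple of $f/\pi_I$. It is a composition of at most $N$
simple divided differences, and each of these is an average of a first
derivative. Hence $f(x)=O(\pi_I(x))$.

Choose numbers $x_i'$ with $\min(x_i,1/q)\le x_i'\le x_i$ and
$\sum n_ix_i'=1$. They are the coordinates of a point $x'\in\A$, and
$\A+(x-x')\subseteq\ell\A$. Now $u(x/\ell,\kappa/\ell^2)$ is the probability
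that Brownian motion started at $x$ stays in $\ell\A$ until time $\kappa$. It
is therefore at least $u(x',\kappa)\ge c\,\delta(x')$. Every affine root which
is not a combination of the simple affine roots in $I$ has modulus at least
$1/q$ at $x'$. As $x_i'=x_i$ for $i\in I$, we conclude that
$\delta(x')\ge c\,\pi_I(x)$.
\end{proof}

\end{document}
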